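\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\VI}{VI}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

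\title{FI-modules with tensor decorations over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Church, Ellenberg, Farb and Nagpal proved that submodules of finitely generated FI-modules over a Noetherian ring are finitely generated. We extend this to categories of finite sets in which each point carries a free module $V$ over a finite ring, together with an element of $E(V)$, where $E$ is a contravariant functor to finite abelian groups. We prove that the Noetherian property holds if and only if $E$ is polynomial. The theorem contains the known results for FI, VI, VIC and SI, and it applies to systems of forms of any degree, in any characteristic, with no nondegeneracy hypothesis. We give three applications: to extending polynomial functions from varieties over finite fields, to torsion in the homology of complexes of isotropic frames, and to permutation modules.
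\end{abstract}

\section{Introduction}

Let $\FI$ be the category of finite sets and injections. The main theorem of \cite{CEFN} says that over a Noetherian ring, every submodule of a finitely generated FI-module is finitely generated. Its authors observed that their argument breaks down when sets are replaced by vector spaces. Putman--Sam \cite{PS} and Sam--Snowden \cite{SS} later proved the Noetherian property for the category VI of free modules over a finite ring and split injections. Putman--Sam also treated VIC and SI, where the modules carry a perfect pairing or a symplectic form. The objects of these three categories are determined by their rank and have large automorphism groups.

The purpose of this paper is to prove the Noetherian property when the modules carry \emph{arbitrary tensors}, such as three bilinear forms and a quintic. Such objects have no reasonable classification, and need not have any symmetry. We work with one family of categories that includes both FI and its linear analogues, and we determine exactly which members of the family have the Noetherian property. We discuss three consequences, each uniform over all tensors of a given shape:
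\begin{itemize}
\item whether a function on the rational points of a variety is a polynomial of given degree can be tested on linear sections of bounded dimension;
\item the torsion in a fixed homology group of the complex of isotropic frames has bounded exponent;
\item the permutation modules of homogeneous tensor spaces over finite fields are Noetherian.
\end{itemize}

\subsection{The Noetherian property}

Fix a nonzero finite ring $\Lambda$, not necessarily commutative. A \emph{space} is a free right $\Lambda$-module of finite rank. Let $E$ be a contravariant functor from spaces and all linear maps to finite abelian groups. We write $f^*t\in E(U)$ for the pullback of $t\in E(V)$ along $f\colon U\to V$.

A map $P$ between abelian groups has \emph{degree $\le d$} if $\Delta_{h_0}\cdots\Delta_{h_d}P=0$ for all $h_0,\dots,h_d$, where $\Delta_hP(g)=P(g+h)-P(g)$. The functor $E$ has \emph{degree $\le d$} if all the maps $\Hom(U,V)\to E(U)$, $f\mapsto f^*t$, have degree $\le d$. It is \emph{polynomial} if this holds for some $d$ \cite{EM}. Examples are the functors of multilinear, alternating, quadratic or hermitian forms, and of polynomial functions of bounded degree. Finite sums and subquotients of polynomial functors are polynomial.

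An \emph{$E$-space} is a pair $(V,t)$ with $t\in E(V)$. These form a category $\VI_E$, in which a morphism $(V,t)\to(V',t')$ is a split injection $f\colon V\to V'$ with $f^*t'=t$. An object of $\FI_E$ is a finite set $S$ together with an $E$-space $y_s$ for each $s\in S$. A morphism is an injection $\phi\colon S\to S'$ together with morphisms $y_s\to y'_{\phi(s)}$.

A \emph{module} for a category, over a ring $R$, is a functor to left $R$-modules. It is \emph{finitely generated} if some finite set of its elements lies in no proper subfunctor.

The paper has three main results, which are proved in \S\ref{sec:main}.

\begin{maintheorem}[{\bf Noetherian property}]\label{thm:A}
Let $E$ be polynomial and let $R$ be left Noetherian. Then every submodule of a finitely generated $\FI_E$-module over $R$ is finitely generated. The same holds for every full subcategory of $\FI_E$.
\end{maintheorem}

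\begin{maintheorem}[{\bf Converse}]\label{thm:B}
If $E$ is not polynomial and $R\neq0$, then some $\FI_E$-module over $R$ is generated by one element and has a submodule that is not finitely generated.
\end{maintheorem}

Taking $E=0$ and all spaces zero in Theorem~\ref{thm:A} gives \cite[Theorem~A]{CEFN}. Taking $|S|=1$ gives $\VI_E$, which is VI when $E=0$. For commutative $\Lambda$, the category SI is the full subcategory of symplectic spaces, with $E$ the functor of bilinear forms. A space over $\Lambda\times\Lambda$ is a pair $(V,W)$, and VIC is the full subcategory of perfect pairings $V\times W\to\Lambda$. Kernels and cokernels are computed objectwise, so we also obtain the following.

\begin{corollary}
Let $R$ be a nonzero left Noetherian ring. The finitely generated $\FI_E$-modules over $R$ form an abelian subcategory of all $\FI_E$-modules if and only if $E$ is polynomial.
\end{corollary}

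Theorem~\ref{thm:A} rests on a well-quasi-ordering theorem for tensors. Let $v_1,\dots,v_m$ be the standard basis of $\Lambda^m$. A vector has \emph{pivot $r$} if its $r$th entry is $1$ and all later entries are $0$. We write $[m]=\{1,\dots,m\}$, and $a(r)$ for the $r$th row of a matrix $a$.

\begin{maintheorem}[{\bf Triangular restriction}]\label{thm:C}
Let $E$ be polynomial and fix $l\ge0$. For each $n\ge1$, let $(\Lambda^{m_n},t_n)$ be an $E$-space and let $a_n$ be an $m_n\times l$ matrix over $\Lambda$. Then there are $i<j$, a strictly increasing map $\iota\colon[m_i]\to[m_j]$, and a linear map $f\colon\Lambda^{m_i}\to\Lambda^{m_j}$ such that
\[f^*t_j=t_i,\qquad fa_i=a_j,\]
and such that, for every $r$, the vector $f(v_r)$ has pivot $\iota(r)$ and $a_j(\iota(r))=a_i(r)$.
\end{maintheorem}

\begin{remark}
The closest earlier result on tensors is the restriction theorem of Blatter--Draisma--Rupniewski \cite{BDR}. Over a finite field, it provides $i<j$ and a linear map with $f^*t_j=t_i$. This controls the submodules of the constant module. For general modules we need $f$ to respect leading terms, and this is the role of the pivots in Theorem~\ref{thm:C}. Our proof does not use \cite{BDR}.
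\end{remark}

\begin{remark}
We know of three general criteria for the Noetherian property. That of Gan--Li \cite{GL} is for characteristic $0$, and requires automorphism groups to act transitively on morphisms; this fails in $\VI_E$ already for one bilinear form. That of Ai--Shi \cite{AS} requires the finite colourings of the underlying sets to be well-quasi-ordered; this fails already for the vectors of $\F_2^n$, as one sees by colouring a minimal dependent set of size $n+1$. The Gr\"obner method of Sam--Snowden \cite{SS} needs a suitable well-quasi-order as input. Theorem~\ref{thm:C} supplies one, and we deduce Theorem~\ref{thm:A} by their method. In doing so we may replace FI by other categories, such as graphs and minors (Theorem~\ref{thm:base}).
\end{remark}

\begin{remark}
Theorem~\ref{thm:A} is an analogue, for finite rings, of the question whether symmetric algebras on polynomial functors are Noetherian up to symmetry. That question has a positive answer for $\mathrm{Sym}(\mathrm{Sym}^2)$ and $\mathrm{Sym}(\bigwedge^2)$ in characteristic $0$ \cite{NSS}, and can have a negative answer in positive characteristic \cite{Ga}. We prove nothing about it here. Our proof gives no explicit bounds, and we do not generalize the dimension formula \cite[Theorem~B]{CEFN}.
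\end{remark}

\subsection{Applications}

In the applications $\Lambda=\F$ is a finite field.

\para{Application 1: Polynomial functions on varieties}
Kazhdan--Ziegler \cite{KZ} showed that on suitable varieties of high rank, a function is polynomial if it is polynomial on every affine subspace contained in the variety. If one tests instead on linear sections of bounded dimension, no hypothesis on the variety or the field is needed.

\begin{maintheorem}\label{thm:D}
Fix $c,d,e\ge1$. There is $N=N(\F,c,d,e)$ with the following property. Let $X\subset\F^n$ be the common zero set of $c$ polynomials of degree $\le d$, and let $g\colon X\to\F$ be a function. Suppose that for each linear subspace $Y$ of dimension $\le N$, the function $g$ agrees on $X\cap Y$ with a polynomial of degree $\le e$. Then $g$ agrees on $X$ with a polynomial of degree $\le e$.
\end{maintheorem}

\para{Application 2: Isotropic frames}
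For an $E$-space $(V,t)$, let $\mathcal I(V,t)$ be the simplicial complex whose simplices are the linearly independent sets spanning a subspace on which $t$ restricts to zero.

\begin{maintheorem}\label{thm:E}
Let $E$ be polynomial and fix $i\ge0$. There is a positive integer that annihilates the torsion subgroup of $H_i(\mathcal I(V,t);\Z)$ for every $E$-space $(V,t)$.
\end{maintheorem}

\para{Application 3: Permutation modules}
Let $V$ be an $\F$-vector space of countable dimension with a finite list $t$ of multilinear forms. Call $(V,t)$ \emph{homogeneous} if every isomorphism between finite-dimensional subspaces that preserves the forms extends to an automorphism of $(V,t)$. See Harman--Snowden \cite{HS} for such spaces.

\begin{maintheorem}\label{thm:F}
If $(V,t)$ is homogeneous and $R$ is left Noetherian, then $R[V^l]$ is a Noetherian $R[\Aut(V,t)]$-module for every $l$.
\end{maintheorem}

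\section{Noetherian properties of $\FI_E$-modules}\label{sec:main}

\subsection{General results on polynomial maps}

Let $P\colon G\to A$ have degree $\le d$, and let $g_1,\dots,g_m\in G$. For $J\subset[m]$ put $g_J=\sum_{r\in J}g_r$ and $\Delta_J=\prod_{r\in J}\Delta_{g_r}$. Expanding $\prod_r(1+\Delta_{g_r})$ gives
\begin{equation}\label{eq:expand}
P(g_1+\dots+g_m)=\sum_{|J|\le d}\Delta_JP(0)=\sum_{|J|\le d}n_J\,P(g_J),
\end{equation}
where the integers $n_J$ depend only on $m$, $d$ and $|J|$. We also use two standard facts \cite{AM}. Every map between finite abelian $p$-groups has finite degree, and a composite of maps of degrees $\le d$ and $\le d'$ has degree $\le dd'$.

\begin{lemma}\label{lem:fibre}
For each $d\geq0$ and each finite abelian group $A$ there is $\delta>0$ with the following property. If $G$ is a finite abelian group and $Q\colon G\to A$ has degree $\le d$, then $Q(c)=Q(0)$ for at least $\delta|G|$ elements $c\in G$.
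\end{lemma}

\begin{proof}
Put $n=d!\,|A|$, so that $|A|$ divides $\binom ne$ for $1\le e\le d$. By Ramsey's theorem there is $L=L(d,A)$ such that, given $c_1,\dots,c_L\in G$, there is an $n$-element set $J\subset[L]$ on whose subsets $I$ of size $\le d$ the value $\Delta_IQ(0)$ depends only on $|I|$. Then $Q(c_J)=Q(0)$ by \eqref{eq:expand}. If the $c_r$ are independent and uniformly random, then $c_J$ is uniform for each fixed nonempty $J$. So $\delta=2^{-L}$ works.
\end{proof}

\para{Bias}
Put $\T=\mathbb R/\Z$ and $\ee(x)=e^{2\pi ix}$, and let $d\ge1$. If $P$ has degree $\le d$, then
\[\partial P(h_1,\dots,h_d)=\Delta_{h_1}\cdots\Delta_{h_d}P(g)\]
is independent of $g$ and additive in each $h_\alpha$. The \emph{bias} of a multi-additive map $\varphi\colon G_1\times\dots\times G_d\to\T$ on finite abelian groups is the average $\bias(\varphi)=\Ex\,\ee(\varphi)$. It equals the probability that $\varphi(\,\cdot\,,g_2,\dots,g_d)$ vanishes identically, and likewise for the other variables. Hence it lies in $[0,1]$, and
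\begin{equation}\label{eq:mono}
\text{restricting $\varphi$ to a product of subgroups cannot decrease its bias.}
\end{equation}

We quote three results from higher order Fourier analysis.

\begin{theorem}\label{thm:quoted}
Fix $d\ge1$ and a squarefree integer $q$. Let $G$ be a finite abelian group of exponent dividing $q$, and let $P\colon G\to\T$ have degree $\le d$.
\begin{enumerate}
\item[(a)] $|\Ex\,\ee(P)|\le\bias(\partial P)^{1/2^d}$.
\item[(b)] If $\varphi,\psi\colon G^d\to\T$ are multi-additive, then $\bias(\varphi+\psi)\ge\bias(\varphi)\bias(\psi)$.
\item[(c)] For each $\varepsilon>0$ there is a finite abelian group $A_0=A_0(q,d,\varepsilon)$ with the following property. If $\bias(\partial P)\ge\varepsilon$, then $P=\Gamma\circ Q$ for some map $Q\colon G\to A_0$ of degree $\le d-1$ and some function $\Gamma\colon A_0\to\T$.
\end{enumerate}
\end{theorem}

Part (a) is the monotonicity of the Gowers norms, since $\bias(\partial P)=\|\ee(P)\|_{U^d}^{2^d}$. For prime $q$, part (b) is due to Lovett \cite[Theorem~1.5]{Lo}, and part (c) to Tao--Ziegler \cite[Theorem~1.20]{TZ}. They produce boundedly many $\T$-valued polynomials of degree $\le d-1$. Once normalized to vanish at $0$, these take values in a fixed finite group, which gives $A_0$.

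The squarefree case follows by splitting $G$ into its primary parts. Indeed, a polynomial map on a finite group $H$ that vanishes at $0$ has values killed by a power of $|H|$. So mixed differences between different primary parts vanish. Thus $P-P(0)$, $\varphi$ and $\psi$ are the sums of their restrictions to the primary parts, and the bias is the product of the biases of those restrictions.

\subsection{Words carrying a polynomial}\label{sec:words}

We first prove a version of Theorem~\ref{thm:C} in which no ring appears. Fix a finite alphabet $\Sigma$, finite abelian groups $A$ and $B$, an element $b\in B$, and integers $k\ge1$ and $d\geq0$. In this subsection $v_r\in B^m$ has entry $b$ in position $r$ and $0$ elsewhere, and a vector has \emph{pivot $r$} if its $r$th entry is $b$ and its later entries vanish.

For a family of vectors $z=(z_r)_{r\in I}$, where $0\notin I$, we always put $z_0=0$. For $x\in(I\cup\{0\})^k$ we write $z_x=(z_{x_1},\dots,z_{x_k})$.

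\begin{definition}
A \emph{pattern} of degree $\le d$ is a pair $(w,P)$, where $w\in\Sigma^m$ is a word and $P\colon(B^m)^k\to A$ has degree $\le d$. An \emph{embedding} $(w,P)\to(w',P')$ consists of a strictly increasing map $\iota\colon[m]\to[m']$ with $w'\circ\iota=w$, and vectors $f_1,\dots,f_m\in B^{m'}$, such that $f_r$ has pivot $\iota(r)$ and
\[P'(f_x)=P(v_x)\qquad\text{for all }x\in\{0,\dots,m\}^k.\]
\end{definition}

\begin{theorem}\label{thm:patterns}
In every infinite sequence $(w_n,P_n)$ of patterns of degree $\le d$, some term embeds in a later one.
\end{theorem}

The proof is by induction on $d$. We replace $P$ by a map of lower degree that accounts for its biased part. We then repair the unbiased part by adding random vectors, supported below the pivots, to the $f_r$. The dichotomy between bias and equidistribution comes from \cite{GT,KL,TZ}. The main difficulty is to ensure that enough unbiasedness survives below the pivots.

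\para{Reduction to squarefree exponent}
Choose an abelian group $B'$ of squarefree exponent and order $|B|$. Choose a bijection $B'\to B$ that is a product of bijections between primary parts, each fixing $0$. It has some finite degree $d'$, and so do the coordinatewise maps $(B')^m\to B^m$. Transport along these maps turns patterns of degree $\le d$ into patterns of degree $\le dd'$, and preserves pivots and embeddings. So we assume from now on that $B$ has squarefree exponent.

Fix a nonprincipal ultrafilter on the indices $n$, and let ``almost all'' refer to it. A sequence with finitely many values is constant for almost all $n$. A sequence in $[0,1]$ is \emph{negligible} if its limit along the ultrafilter is $0$. We write $m_n$ for the length of $w_n$ and $V_n=B^{m_n}$, and we often suppress $n$.

\para{Segmentations}
Suppose that the letters in an interval $I$ of positions lie in a nonempty set $\Sigma'$. The \emph{first block} of $I$ is the shortest final subinterval containing every letter of $\Sigma'$, if there is one. The second block is the first block of what remains, and so on. Thus blocks are counted from the right. A block consists of one position followed by a word omitting the letter in that position.

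A \emph{segmentation} is a partition of $[m_n]$, for almost all $n$, into consecutive intervals $I_1<\dots<I_h$. Here $h$ is independent of $n$, and each index $s\in[h]$ is of one of two kinds.
\begin{itemize}
\item \emph{Single}: $I_s$ is one position, whose letter is independent of $n$. Its \emph{weight} is $0$.
\item \emph{Recurrent}: the letters in $I_s$ lie in a nonempty set $\Sigma_s$ independent of $n$, and for each $N$ the interval $I_s$ has at least $N$ blocks for almost all $n$. Its \emph{weight} is $|\Sigma_s|$.
\end{itemize}
As in the usual description of subword ideals, a segmentation with weights $\le|\Sigma|$ always exists. Indeed, either the whole word is recurrent, or for almost all $n$ it has a fixed number of blocks and a remainder omitting a letter. In the second case we use induction on $|\Sigma|$. For the same reason, the union of the first $N$ blocks of a recurrent $I_s$ has a segmentation with weights $<|\Sigma_s|$.

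For $N\ge0$, let $I_s^N$ be the union of the first $N$ blocks if $s$ is recurrent, and let $I_s^N=I_s$ if $s$ is single. Define subgroups
\[K_s^N=\{\text{vectors supported on }(I_1\cup\dots\cup I_s)\setminus I_s^N\},\qquad K_s=K_s^0.\]
Put $H_s=K_s$ if $s$ is recurrent, and $H_s=v_r+K_s$ if $s$ is single with $I_s=\{r\}$. Every vector with pivot in $I_s$ lies in $H_s$. If the pivot is in $I_s^N$, then adding an element of $K_s^N$ does not change it.

An embedding from the $i$th pattern to the $j$th is \emph{$N$-shallow} if, for each $s$, the map $\iota$ sends $I_s$ into $I_s^N$.

\para{Deepening}
To \emph{deepen} a segmentation by $N$, replace each recurrent $I_s$ by the recurrent interval $I_s\setminus I_s^N$, followed by a segmentation of $I_s^N$ with smaller weights. We call the new segments the \emph{children} of $s$, and the first of them its \emph{heir}. A single segment is its own heir and only child. If $s'$ is a child of $s$, then
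\begin{equation}\label{eq:child}
K_s^{M+N}\subset K_{s'}^M\subset K_{s'}\subset K_s\qquad\text{for all }M,
\end{equation}
and $K_{s'}=K_s^N$ if $s'$ is the heir. An embedding that is $M$-shallow for the new segmentation is $(M+N)$-shallow for the old one.

\begin{lemma}\label{lem:stable}
Let $d\ge1$, and let $\Phi$ be a finite set of sequences $\varphi=(\varphi_n)$ of multi-additive maps $V_n^d\to\T$. After finitely many deepenings, the following holds for all $\varphi\in\Phi$ and all $\bar s\in[h]^d$. If the bias of $\varphi$ on $\prod_\alpha K_{s_\alpha}$ is negligible, then so is its bias on $\prod_\alpha K_{s_\alpha}^M$, for every $M$.
\end{lemma}

\begin{proof}
Call $(\varphi,\bar s)$ \emph{unstable} if the assertion fails for it. Its weight is the sum of the weights of the $s_\alpha$. This is positive, because $K_s^M=K_s$ for single $s$. By \eqref{eq:mono} we can choose one $N$ such that, for every unstable pair, the bias on $\prod K^N_{s_\alpha}$ is not negligible. Deepen by $N$.

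Suppose that $(\varphi,\bar s')$ is unstable for the new segmentation, and let $\bar s$ be the tuple of parents. By \eqref{eq:mono} and \eqref{eq:child}, the bias on $\prod K_{s_\alpha}$ is negligible. If $(\varphi,\bar s)$ were stable, the bias would be negligible on $\prod K_{s_\alpha}^{M+N}$, and hence on $\prod K_{s'_\alpha}^M$, for every $M$. So $(\varphi,\bar s)$ is unstable. By the choice of $N$, the $s'_\alpha$ are not all heirs. Therefore $\bar s'$ has smaller weight than $\bar s$. The largest weight of an unstable pair thus drops with each deepening, and the process ends.
\end{proof}

Theorem~\ref{thm:patterns} follows from the next statement, which is suited to induction.

\begin{proposition}\label{prop:shallow}
Fix a sequence of patterns of degree $\le d$ and a segmentation. For almost all $i$ there is $N$ such that, for almost all $j$, the $i$th pattern has an $N$-shallow embedding in the $j$th.
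\end{proposition}

\begin{proof}
We use induction on $d$, for all $k$ and $A$ at once. If $d=0$, then almost all $P_n$ are the same constant. Take $N=m_i$. Send the positions of each recurrent segment, from right to left, to positions with the same letters in successive blocks. Send single segments to themselves, and put $f_r=v_{\iota(r)}$.

Now let $d\ge1$. Let $I$ be a finite index set, and let $\chi=(\chi_x)$ be a family of homomorphisms $A\to\T$ indexed by $x\in(I\cup\{0\})^k$. Define
\[P_n^\chi\colon V_n^I\to\T,\qquad P_n^\chi(z)=\sum_x\chi_x\bigl(P_n(z_x)\bigr).\]
This map has degree $\le d$. For $\sigma\colon I\to[h]$ put $H_\sigma=\prod_{r\in I}H_{\sigma(r)}$, and define $K_\sigma$ and $K_\sigma^N$ in the same way. Call $(\sigma,\chi)$ \emph{biased} if the bias of $\partial P_n^\chi$ on $(K_\sigma)^d$ is not negligible.

\para{Step 1: Choosing the segmentation}
For $u\in V$ and $J\subset[k]$, let $u^J\in V^k$ have $u$ in the slots of $J$ and $0$ elsewhere. Let $\Phi$ be the finite set of sequences of forms
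\[(u_1,\dots,u_d)\longmapsto\sum_{J_1,\dots,J_d\subset[k]}\xi_{J_1,\dots,J_d}\bigl(\partial P_n(u_1^{J_1},\dots,u_d^{J_d})\bigr),\]
where the $\xi_{J_1,\dots,J_d}\colon A\to\T$ are homomorphisms independent of $n$. Whatever $I$ and $\chi$ are, multi-additivity gives
\begin{equation}\label{eq:blocks}
\partial P^\chi(z^1,\dots,z^d)=\sum_{\bar r\in I^d}\varphi_{\bar r}(z^1_{r_1},\dots,z^d_{r_d})\qquad\text{with }\varphi_{\bar r}\in\Phi.
\end{equation}
It suffices to prove the proposition after deepening, so we may assume the conclusion of Lemma~\ref{lem:stable} for $\Phi$. The segmentation is now fixed. We claim:
\begin{equation}\label{eq:deep}
\begin{gathered}
\text{if $(\sigma,\chi)$ is not biased, then for every $N$}\\
\text{the bias of $\partial P^\chi$ on $(K_\sigma^N)^d$ is negligible.}
\end{gathered}
\end{equation}
Indeed, by \eqref{eq:blocks} and Theorem~\ref{thm:quoted}(b), some $\varphi_{\bar r}$ has negligible bias on $\prod K_{\sigma(r_\alpha)}$. It then has negligible bias on $\prod K^N_{\sigma(r_\alpha)}$. This last form is the restriction of $\partial P^\chi$ to a product of subgroups of $K^N_\sigma$, so \eqref{eq:mono} gives the claim.

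\para{Step 2: Lowering the degree}
Put $k'=h+d$. There are finitely many biased pairs $(\sigma,\chi)$ with $I=[e]$ and $0\le e\le k'$. For each of them, apply Theorem~\ref{thm:quoted}(c) to $P_n^\chi$ on the coset $H_\sigma$. For almost all $n$ we get
\begin{equation}\label{eq:gamma}
P_n^\chi=\Gamma\circ Q_n\quad\text{on }H_\sigma,
\end{equation}
where $Q_n$ has degree $\le d-1$ and takes values in a fixed finite group. The values of $P_n^\chi$ are killed by $|A|$. So there are only finitely many possibilities for $\Gamma$, and we may take it independent of $n$.

Extend each $Q_n$ to $V_n^{k'}$ by composing with an affine coordinate projection $V_n^{k'}\to V_n^e\to H_\sigma$. Collect all these maps into one map $P'_n\colon V_n^{k'}\to A'$ of degree $\le d-1$.

Let $i$ and $j$ be indices for which all the identities \eqref{eq:gamma} hold. Put $I=[m_i]$, and let $\sigma(r)$ be the segment containing position $r$ of $w_i$. The standard family $v=(v_r)$ in $V_i$ lies in $H_\sigma$. We claim that for $z\in H_\sigma\subset V_j^I$,
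\begin{equation}\label{eq:determine}
\begin{gathered}
\text{if $P'_j(z_x)=P'_i(v_x)$ for all $x$, then}\\
\text{$P_j^\chi(z)=P_i^\chi(v)$ whenever $(\sigma,\chi)$ is biased.}
\end{gathered}
\end{equation}
Let $I_0\subset I$ be the set of positions in single segments. For $J\subset I\setminus I_0$, let $z^{(J)}$ be obtained from $z$ by replacing the entries outside $I_0\cup J$ with $0$. By \eqref{eq:expand}, applied in the variables outside $I_0$,
\[P_j^\chi(z)=\sum_{|J|\le d}n_J\,P_j^\chi(z^{(J)}),\]
and the same formula holds for $P_i^\chi(v)$. The function $z\mapsto P_n^\chi(z^{(J)})$ has the form $P_n^{\chi'}(z|_{I_0\cup J})$, with $\chi'$ independent of $n$. By \eqref{eq:mono}, the pair $(\sigma|_{I_0\cup J},\chi')$ is biased. It has at most $k'$ indices, so \eqref{eq:gamma} applies to it. The hypothesis on $z$ therefore gives $P_j^\chi(z^{(J)})=P_i^\chi(v^{(J)})$ for each $J$, and \eqref{eq:determine} follows.

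\para{Step 3: Correcting the embedding}
Apply the inductive hypothesis to the patterns $(w_n,P'_n)$. For almost all $i$ there is $N$ such that, for almost all $j$, there is an $N$-shallow embedding $(\iota,f)$ of $(w_i,P_i')$ in $(w_j,P_j')$. Fix such $i$ and $N$, and let $I$ and $\sigma$ be as in Step~2.

Choose $c$ uniformly at random in $K_\sigma^N\subset V_j^I$. The family $f+c$ lies in $H_\sigma$ and has the same pivots as $f$. Put
\[Q(c)=\bigl(P'_j((f+c)_x)\bigr)_x,\qquad \Omega=\{c:Q(c)=Q(0)\}.\]
The map $Q$ has degree $\le d-1$, and its target is a finite group independent of $j$. By Lemma~\ref{lem:fibre}, the set $\Omega$ has probability at least some $\delta>0$ independent of $j$.

By orthogonality of characters, the probability that $c\in\Omega$ and that $(\iota,f+c)$ is an embedding of $(w_i,P_i)$ in $(w_j,P_j)$ is the average over all $\chi$ of
\begin{equation}\label{eq:term}
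\Ex_c\Bigl[1_\Omega(c)\,\ee\bigl(P_j^\chi(f+c)-P_i^\chi(v)\bigr)\Bigr].
\end{equation}
The number of families $\chi$ is independent of $j$. If $(\sigma,\chi)$ is biased, as it is for $\chi=0$, then \eqref{eq:determine} shows that \eqref{eq:term} equals the probability of $\Omega$.

Suppose that $(\sigma,\chi)$ is not biased. Write $1_\Omega(c)$ as the average of $\ee(\psi(Q(c)-Q(0)))$ over all characters $\psi$. Adding a map of degree $\le d-1$ does not change $\partial$. So by Theorem~\ref{thm:quoted}(a), the absolute value of \eqref{eq:term} is at most the $2^d$th root of the bias of $\partial P_j^\chi$ on $(K_\sigma^N)^d$. This is negligible by \eqref{eq:deep}.

The probability in question is therefore positive for almost all $j$. Any successful $c$ gives the required $N$-shallow embedding.
\end{proof}

\subsection{Triangular restriction (Proof of Theorem~\ref{thm:C})}

Let $E$ have degree $\le d$, with $d\ge1$. We identify a tuple in $V^d$ with a linear map $\Lambda^d\to V$.

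\begin{lemma}\label{lem:tuples}
Let $(V,t)$ and $(V',t')$ be $E$-spaces, let $u_1,\dots,u_m$ be a basis of $V$, and let $f\colon V\to V'$ be linear. If $(fu_x)^*t'=u_x^*t$ for all $x\in\{0,\dots,m\}^d$, then $f^*t'=t$.
\end{lemma}

\begin{proof}
For $|J|\le d$, the projection $\pi_J$ of $V$ onto the coordinates in $J$ factors through some $u_x\colon\Lambda^d\to V$. Hence $\pi_J^*(f^*t'-t)=0$. Apply \eqref{eq:expand} to the map $\pi\mapsto\pi^*(f^*t'-t)$ and the decomposition $\mathrm{id}=\sum_r\pi_{\{r\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
To arrange that $fa_i=a_j$, we mark the last occurrence of each row, much as in the treatment of surjections in \cite{SS}.

Consider one term $(\Lambda^m,t,a)$ of the sequence. Let $D\subset\Lambda^l$ be the set of rows of $a$. For $\rho\in D$, let $r_\rho$ be the last position with $a(r)=\rho$, and put $s_\rho=\sum_{a(r)=\rho}v_r$. Then $s_\rho$ has pivot $r_\rho$, and $a=\sum_\rho s_\rho\,\rho$. Let $O\subset[m]$ be the complement of the set of positions $r_\rho$. The $s_\rho$, together with the $v_r$ for $r\in O$, form a basis of $\Lambda^m$. Pass to a subsequence on which $D$ and the relative order of the $r_\rho$ are constant.

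We define a pattern on the ordered set $O$, with $B=(\Lambda,+)$ and $b=1$. The letter at $r$ is the pair consisting of $a(r)$ and the number of $\rho$ with $r_\rho<r$. The map $P$ sends $(z_1,\dots,z_d)\in(\Lambda^O)^d$ to the list of all elements
\[(z'_1,\dots,z'_d)^*t\in E(\Lambda^d),\qquad z'_\alpha\in\{z_\alpha\}\sqcup\{s_\rho:\rho\in D\}.\]
It has degree $\le d$, and its target is a fixed finite group.

Theorem~\ref{thm:patterns} gives $i<j$ and an embedding $(\iota,(f_r)_{r\in O})$. Use primes for the data of the $j$th term. Extend $\iota$ by $\iota(r_\rho)=r'_\rho$. The choice of letters makes $\iota$ strictly increasing, with $a_j(\iota(r))=a_i(r)$ for all $r$. Define $f$ by $f(v_r)=f_r$ for $r\in O$ and $f(s_\rho)=s'_\rho$. Then $fa_i=a_j$, and $f^*t_j=t_i$ by Lemma~\ref{lem:tuples}. Finally,
\[f(v_{r_\rho})=s'_\rho-\sum_{r<r_\rho,\ a_i(r)=\rho}f_r\]
has pivot $r'_\rho$.
\end{proof}

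\subsection{The Noetherian property (Proof of Theorem~\ref{thm:A})}

Let $\mathcal Q_l$ be the set of triples $(\Lambda^m,t,a)$, where $a$ is an $m\times l$ matrix. Write $(\Lambda^m,t,a)\preceq(\Lambda^{m'},t',a')$ if there are $\iota$ and $f$ as in Theorem~\ref{thm:C}, and call $f$ a \emph{witness}. Witnesses compose, so $\mathcal Q_l$ is a well-quasi-order. A witness is a split injection, since the $f(v_r)$ extend to a unitriangular basis. It is therefore a morphism of $\VI_E$.

Fix a total order on $\Lambda^l$. For $m\times l$ matrices, write $a^-<a$ if $a^-(r)<a(r)$ at the last row $r$ where they differ. If $f$ is a witness, then
\begin{equation}\label{eq:lower}
a^-<a\quad\Longrightarrow\quad fa^-<a'.
\end{equation}
Indeed, the last nonzero row of $f(a^--a)$ is in position $\iota(r)$, and equals $a^-(r)-a(r)$. Since $fa=a'$ and $a'(\iota(r))=a(r)$, row $\iota(r)$ of $fa^-$ is $a^-(r)$.

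We prove Theorem~\ref{thm:A} over a more general base. Let $\BB$ be an essentially small category with a faithful functor $\beta\mapsto|\beta|$ to $\FI$. Call $\BB$ \emph{well-labelled} if the following holds for every well-quasi-order $\mathcal Q$. In each infinite sequence of objects $\beta_n$ with labellings $\ell_n\colon|\beta_n|\to\mathcal Q$, there are $i<j$ and $\psi\colon\beta_i\to\beta_j$ with $\ell_i(s)\preceq\ell_j(\psi(s))$ for all $s$. The category FI is well-labelled by Higman's lemma \cite{Hi}. So is the category of graphs and the edge injections induced by minors \cite[1.7]{RS}.

Define $\BB_E$ in the same way as $\FI_E$, attaching an $E$-space to each point of $|\beta|$.

\begin{theorem}\label{thm:base}
Let $\BB$ be well-labelled, let $E$ be polynomial, and let $R$ be left Noetherian. For every full subcategory of $\BB_E$, submodules of finitely generated modules over $R$ are finitely generated.
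\end{theorem}

\begin{proof}
Every finitely generated module is a quotient of a finite sum of modules $M(x)=R[\Hom(x,-)]$. So it suffices to treat one $M(x)$. For every object, choose a total order on its underlying set and a basis of each attached space.

Identify the underlying set of $x$ with $[e]$, and let $l_\alpha$ be the rank of the space attached to $\alpha$. A morphism $g\colon x\to y$ is determined by the list
\[(\phi(1),\dots,\phi(e),a_1,\dots,a_e),\]
where $\phi$ is the underlying injection and $a_\alpha$ is the matrix of the map on the $\alpha$th space. Order the finite set $\Hom(x,y)$ lexicographically by these lists. For $g\colon x\to y$ and $g'\colon x\to y'$, write $g\trianglelefteq g'$ if there is $\eta\colon y\to y'$ with $\eta g=g'$ and $\eta g^-<g'$ for all $g^-<g$.

\para{Every sequence $(g_n)$ has $i<j$ with $g_i\trianglelefteq g_j$}
We label the underlying sets following Ai--Shi \cite{AS}. Pass to a subsequence on which the relative order of $\phi_n(1),\dots,\phi_n(e)$ is constant. Let $\mathcal Q$ be the disjoint union of $\mathcal Q_{l_1},\dots,\mathcal Q_{l_e}$ and $e+1$ copies of $\mathcal Q_0$, numbered $0,\dots,e$. Label the point $\phi_n(\alpha)$ by its $E$-space and the matrix $a_\alpha$, in the part $\mathcal Q_{l_\alpha}$. Label any other point $s$ by its $E$-space, in the copy of $\mathcal Q_0$ numbered by the number of $\alpha$ with $\phi_n(\alpha)<s$.

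We obtain $i<j$ and a label-increasing morphism $\psi$. Together with witnesses for the inequalities between labels, it defines a morphism $\eta$ with $\eta g_i=g_j$. The labels ensure that $s<\phi_i(\alpha)$ implies $\psi(s)<\phi_j(\alpha)$. If $g^-<g_i$ and the two lists first differ in some $\phi(\alpha)$, this gives $\eta g^-<g_j$. If they first differ in some $a_\alpha$, the same conclusion follows from \eqref{eq:lower}.

\para{Leading terms}
Suppose that $W\subset M(x)$ is not finitely generated. Choose elements $\omega_n\in W(y_n)$ successively, each outside the submodule $W_{n-1}$ generated by the earlier ones. Having chosen $y_n$, take $\omega_n$ so that the largest morphism $g_n$ occurring in it is as small as possible. Let $c_n\in R$ be the coefficient of $g_n$.

By Ramsey's theorem, there is an infinite set of indices on which $g_i\trianglelefteq g_j$ whenever $i<j$, say by means of $\eta_{ij}$. Since $R$ is left Noetherian, some index $j$ in this set satisfies $c_j=\sum_i r_ic_i$, where $r_i\in R$ and $i$ runs over the earlier indices in the set. Then $\omega_j-\sum_ir_i\,\eta_{ij}(\omega_i)$ lies in $W(y_j)$ but not in $W_{j-1}$, and involves only morphisms smaller than $g_j$. This contradicts the choice of $\omega_j$.
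\end{proof}

Theorem~\ref{thm:A} is the case $\BB=\FI$.

\subsection{Non-polynomial functors (Proof of Theorem~\ref{thm:B})}

Suppose that $E$ is not polynomial. We will find $E$-spaces $y_1,y_2,\dots$ with no morphism $y_i\to y_j$ for $i<j$. This suffices. The constant module $R$ is generated by one element at the empty set. Its submodule generated by the values at the one-point objects $y_n$ is then not finitely generated.

Suppose first that for every $k$ there is an $E$-space $(V,t)$ with $t\ne0$ and $x^*t=0$ for all $x\colon\Lambda^k\to V$. Choose such spaces successively, with $k$ at least the rank of every earlier one. A morphism $y_i\to y_j$ would factor through $\Lambda^k$ and force $t_i=0$, so we are done.

We may therefore fix $k\ge1$ such that every nonzero $t$ has a nonzero pullback to $\Lambda^k$. Say that $(V,t)$ is \emph{thin} if there is a linear map $\pi\colon V\to\Lambda^k$ such that $x^*t=0$ for all $x\colon\Lambda^k\to V$ with $\pi x=0$. The next lemma, applied with $r$ the largest rank chosen so far, produces the required sequence.

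\begin{lemma}
For every $r$ there is an $E$-space $(V,t)$ that is not thin, although its pullback to any space of rank $\le r$ is thin.
\end{lemma}

\begin{proof}
By Erd\H os \cite{Er}, there is a finite graph with chromatic number greater than $|\Lambda|^{k^2}$ and girth greater than $\max(4,2|\Lambda|^{kr})$. Orient its edges. Let $V$ be the sum of one copy of $\Lambda^k$ for each vertex, with projections $\pr_p\colon V\to\Lambda^k$. For an edge $\gamma$ from $p$ to $q$, let $j_\gamma\colon\Lambda^k\to V$ put $u$ in slot $p$ and $-u$ in slot $q$.

\para{Constructing $t$}
Since $E$ is not polynomial, it has nonzero cross-effects of arbitrarily high order \cite{EM}. That is, for arbitrarily large $L$ there is a nonzero $\theta\in E(\Lambda^L)$ whose restriction to every coordinate hyperplane vanishes. Take $L\ge|\Lambda|^k\,|\Hom(V,\Lambda)|$, and choose $z\colon\Lambda^k\to\Lambda^L$ with $z^*\theta\ne0$. Some linear form $\zeta$ on $\Lambda^k$ occurs at least $|\Hom(V,\Lambda)|$ times among the components of $z$.

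Each $j_\gamma$ is a split injection. We can therefore choose $\lambda_\gamma\colon V\to\Lambda^L$ with $\lambda_\gamma j_\gamma=z$, such that every linear form $\lambda$ with $\lambda j_\gamma=\zeta$ is a component of $\lambda_\gamma$. Put $t_\gamma=\lambda_\gamma^*\theta$ and $t=\sum_\gamma t_\gamma$. Then $j_\gamma^*t_\gamma\ne0$. Moreover, for any linear map $f$ into $V$,
\begin{equation}\label{eq:kill}
f^*t_\gamma=0\quad\text{if some linear form $\lambda$ satisfies $\lambda j_\gamma=\zeta$ and $\lambda f=0$.}
\end{equation}
In particular, $f^*t_\gamma=0$ if $\pr_pf=\pr_{p'}f$ for an endpoint $p$ of $\gamma$ and a vertex $p'$ not on $\gamma$: take $\lambda=\pm\zeta(\pr_p-\pr_{p'})$. The graph has at least five vertices, so this shows that $j_\gamma^*t_{\gamma'}=0$ for $\gamma'\ne\gamma$. Hence $j_\gamma^*t\ne0$ for every edge $\gamma$.

\para{The space is not thin}
Given $\pi\colon V\to\Lambda^k$, colour each vertex by the restriction of $\pi$ to its slot. This uses at most $|\End(\Lambda^k)|=|\Lambda|^{k^2}$ colours, so some edge $\gamma$ is monochromatic. Then $\pi j_\gamma=0$, while $j_\gamma^*t\ne0$.

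\para{Small pullbacks are thin}
Let $f\colon U\to V$, where $U$ has rank $\le r$. Let $T$ be the set of vertices $p$ for which the map $\pr_pf$ is shared by at most two vertices. If $\gamma$ has an endpoint outside $T$, then $f^*t_\gamma=0$ by the observation after \eqref{eq:kill}. Since $|T|\le2|\Lambda|^{kr}$, the set $T$ spans a forest. Let $T_1$ be one class of a bipartition of this forest, and put $\pi=\sum_{p\in T_1}\pr_p$. For an edge $\gamma$ inside $T$ we have $\pi j_\gamma=\pm\mathrm{id}$. So if $\pi fx=0$, then \eqref{eq:kill} with $\lambda=\pm\zeta\pi$ gives $(fx)^*t_\gamma=0$. Thus $\pi f$ shows that $(U,f^*t)$ is thin.
\end{proof}

\section{Functions on varieties (Proof of Theorem~\ref{thm:D})}

Let $E(V)$ be the group of $c$-tuples of polynomial functions on $V$ of degree $\le d$. This is a polynomial functor. For an $E$-space $y=(V,t)$, let $X(y)\subset V$ be the zero set of $t$. The $\VI_E$-module $y\mapsto\F[X(y)]$ is generated by the finitely many objects of dimension $\le1$. Let $W(y)$ consist of the formal sums $\sum c_x[x]$ such that $\sum c_xP(x)=0$ for all polynomials $P$ of degree $\le e$. This is a submodule, so by Theorem~\ref{thm:A} it is generated by objects of dimension at most some $N$.

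By linear duality, a function $g$ on $X(y)$ agrees with a polynomial of degree $\le e$ if and only if it annihilates $W(y)$. The space $W(y)$ is spanned by the spaces $W(Y,t|_Y)$, where $Y\subset V$ has dimension $\le N$. The hypothesis says that $g$ annihilates each of these. \qed

\section{Isotropic frames (Proof of Theorem~\ref{thm:E})}

A morphism of $E$-spaces induces an inclusion of the complexes $\mathcal I$. The $\VI_E$-module of integral $i$-chains is a quotient of $\Z[\Hom((\F^{i+1},0),-)]$. By Theorem~\ref{thm:A}, its subquotient $H_i(\mathcal I(-);\Z)$ is finitely generated. So is the submodule formed by the torsion subgroups. The product of the orders of a finite set of generators annihilates this submodule. This last step is the one used for matching complexes in \cite{AS}. \qed

\section{Permutation modules (Proof of Theorem~\ref{thm:F})}

Let $E$ be the functor of lists of multilinear forms with the same arities as $t$. Let $\mathcal C$ be the full subcategory of $\VI_E$ on the finite-dimensional subspaces $Y$ of $V$, with the restricted forms. The $\mathcal C$-module $Y\mapsto R[Y^l]$ is generated by the finitely many isomorphism classes of objects of dimension $\le l$.

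If $W\subset R[V^l]$ is an $R[\Aut(V,t)]$-submodule, then homogeneity makes $Y\mapsto W\cap R[Y^l]$ a $\mathcal C$-submodule, and this submodule determines $W$. An infinite strictly ascending chain of modules $W$ would therefore contradict Theorem~\ref{thm:A}. \qed

\end{document}
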